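\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oM}{\bar{M}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\Ricci}{\mathit{Ricci}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{trace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Mean curvature flow of spacelike graphs:\\
a short proof of the Li--Salavessa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\bf MSC 2020:} Primary: 53E10, 53C50. Secondary: 58E20, 35K55.}}

\begin{abstract}\noindent
We give a short proof of the theorem of Li and Salavessa on long-time
existence and convergence of the mean curvature flow of spacelike graphs in
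$(\Sigma_1\times\Sigma_2,g_1-g_2)$, where $\Sigma_1$ is closed, $\Sigma_2$ is
complete, $\Ricci_1\geq0$ and $K_2\leq K_1$. The projection of the flow to
$\Sigma_2$ is a harmonic map heat flow. A linear combination of its energy
density and the squared mean curvature obeys the maximum principle, and a
rescaling argument then bounds all higher derivatives. No Simons identity is
needed. The original assumption that the curvature of $\Sigma_2$ and its
derivatives be bounded is not needed either.
\end{abstract}

\section{Introduction}

Let $(\oM,\bar g)$ be a pseudo-Riemannian manifold of dimension $m+n$ and
index $n$. A family of spacelike immersions $F_t:M\to\oM$ of an $m$-manifold
moves by mean curvature if
\begin{equation}\label{mcf}
\partial_tF=H,\qquad F(\cdot,0)=F_0.
\end{equation}
Here $H$ is the trace of the second fundamental form $B$ in the induced metric
$g=F_t^*\bar g$.

Ecker and Huisken \cite{eh} studied this flow for hypersurfaces. In higher
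codimension it was treated by Xin \cite{x} and Lambert and Lotay \cite{ll} in
flat space, and by Guilfoyle and Klingenberg \cite{gk} under a timelike
curvature condition. Wang \cite{w} deformed maps by flowing their graphs in a
Riemannian product, and Li and Salavessa \cite{ls} found that weaker curvature
conditions suffice in a pseudo-Riemannian product. Our purpose is to simplify
the proof of their main theorem.

Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be connected Riemannian manifolds of
dimensions $m\geq2$ and $n\geq1$, and give $\oM=\Sigma_1\times\Sigma_2$ the
metric $\bar g=g_1-g_2$. The graph $\Gamma_f(p)=(p,f(p))$ of a smooth map
$f:\Sigma_1\to\Sigma_2$ is spacelike when $f^*g_2<g_1$. Graphs of constant
maps are called slices. We write $K_2\leq K_1$ if no sectional curvature of
$\Sigma_2$ exceeds any sectional curvature of $\Sigma_1$. As in
\cite[Corollary 6.1 and Proposition 7.1]{ls}, convergence of graphs means
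$C^\infty$ convergence of the maps that define them.

\begin{theorem}\label{main}
Suppose that $\Sigma_1$ is closed, $\Sigma_2$ is complete, $\Ricci_1\geq0$ and
$K_2\leq K_1$. Let $F_0=\Gamma_{f_0}$ be a spacelike graph.
\begin{enumerate}
\item[$(1)$] The solution of \eqref{mcf} is defined for all $t\geq0$, and each
$F_t$ parametrizes the spacelike graph of a map $f_t:\Sigma_1\to\Sigma_2$.
\item[$(2)$] If $\Sigma_2$ is compact, then for some $t_k\to\infty$ the maps
$f_{t_k}$ converge to a totally geodesic map with spacelike graph. This graph
is a slice if $\Ricci_1>0$ at some point.
\item[$(3)$] If $\Ricci_1>0$ at every point, then $f_t$ converges to a constant
map as $t\to\infty$, whether or not $\Sigma_2$ is compact.
\end{enumerate}
\end{theorem}

\noindent
This is \cite[Theorem 1.1]{ls}, without the assumption made there that the
curvature tensor of $\Sigma_2$ and all its covariant derivatives are bounded.
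A remark in section 6 shows that the whole flow converges in (2) as well.
Scaling $g_2$ as in \cite{ls}, we also remove that assumption from
\cite[Theorem 1.2]{ls}.

\begin{corollary}\label{homotopy}
Let $\Sigma_1$ be closed with $\Ricci_1>0$, let $\Sigma_2$ be complete, and let
$\rho>0$ satisfy $\rho K_2\leq K_1$. Then every smooth map with
$f^*g_2<\rho g_1$ is homotopic to a constant.
\end{corollary}

The only earlier proof we know is that of \cite{ls}, surveyed in \cite{ls2}.
It computes the evolution of the hyperbolic angle $\theta$, derives a Simons
identity to bound $B$, and then estimates every $\nabla^kB$. The limit in (2)
is identified by a separate Bernstein theorem for curved products. Part (3)
uses a test function $e^{ct}(\cosh\theta)^{p(t)}\|B\|^2$ whose exponent $p(t)$
grows exponentially.

We work instead with the energy density $E$ of the $\Sigma_2$-component of
$F$. If $r\geq0$ is the least eigenvalue of $\Ricci_1$, two short computations
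give
\[
\tfrac12\heat E\leq-\|B\|^2-rE,\qquad \tfrac12\heat\|H\|^2\leq C\|H\|^2 .
\]
For a large constant $\Lambda$, the function $\|H\|^2+\Lambda E$ is therefore
bounded, and it decays exponentially if $\Ricci_1>0$. This controls both the
slope and the speed of the graph. A blow-up limit is then a static maximal
graph of bounded slope in flat space, and we show directly that such a graph
is a plane. Integrating the first inequality identifies the limit in (2). We
use neither the Codazzi and Ricci equations nor an evolution equation for $B$.
The results we quote are the Gauss equation, Bochner's formula, short-time
existence, the scalar maximum principle and the linear Schauder estimates.

Several of the ideas have earlier sources. The Bochner formula for $E$ is that
of Eells and Sampson \cite{es}, and in flat space $n+E$ is the squared gradient
function of \cite{ll}. The relation between $\partial_tg$ and the Ricci tensor
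on which we rely is made explicit by Ren and Song \cite{rs}. Adding a multiple
of a lower order quantity is Bernstein's classical device. Blow-up arguments
for spacelike flows occur in work of Thorpe \cite{t} and Herv\'as \cite{he}.
The flatness of entire maximal graphs is known in greater generality
\cite{cy,i,jx}. Our proof of the easy case that we need adapts P.~Li's
averaging argument for harmonic functions of linear growth \cite{li} (see also
\cite{ccm}) and uses Huisken's Gaussian weight \cite{h}.

Section 2 fixes notation, and section 3 treats maximal graphs in flat space.
The two evolution inequalities are proved in section 4 and combined in
section 5. Parts (1) and (2) of the theorem follow in section 6, and part (3)
and the corollary in section 7.

\section{Geometry of spacelike graphs}

We write vectors of $\oM$ as $X=(X_1,X_2)$. The Levi-Civita connection
$\bar\nabla$ of $\bar g$ is the product connection. With
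$\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$, put
$\bar\kappa(X,Y)=\bar g(\bar R(X,Y)Y,X)$, and define $\kappa_1,\kappa_2$ in the
same way from $g_1,g_2$. Then
\[
\bar\kappa(X,Y)=\kappa_1(X_1,Y_1)-\kappa_2(X_2,Y_2).
\]

Let $F:M\to\oM$ be spacelike. We identify $TM$ with $dF(TM)$ and denote by
$e_1,\dots,e_m$ a $g$-orthonormal basis. On normal vectors $\bar g$ is negative
definite, and we put $\|\nu\|^2=-\bar g(\nu,\nu)$. Thus
$\|B\|^2=\sum_{ij}\|B(e_i,e_j)\|^2\geq\|H\|^2/m$. Single bars denote Riemannian
norms, and $\Delta$ and $\Ricci$ refer to $g$. With $A(X,Y)=\bar g(B(X,Y),H)$,
the trace of the Gauss equation reads
\begin{equation}\label{gauss}
(\Ricci-A)(X,X)=\sum_j\bar\kappa(X,e_j)+\sum_j\|B(X,e_j)\|^2
\geq\sum_j\bar\kappa(X,e_j).
\end{equation}

Now let $F=(u,v)$ parametrize the graph of $f$, so that $u$ is a
diffeomorphism, $v=f\circ u$ and $g=u^*g_1-v^*g_2$. If $\lambda_i^2<1$ are the
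eigenvalues of $f^*g_2$ with respect to $g_1$, those of $v^*g_2$ with respect
to $g$ are $s_i=\lambda_i^2/(1-\lambda_i^2)$. The energy density
\[
E=|dv|^2=\tr_g v^*g_2=\sum_is_i
\]
therefore controls the slope:
\begin{equation}\label{slope}
1-\lambda_i^2\geq\frac1{1+E},\qquad |df|^2=\sum_i\lambda_i^2\leq E.
\end{equation}
A normal vector $\nu$ satisfies $g_1(\nu_1,X)=g_2(\nu_2,df(X))$ for all $X$,
so $|\nu_1|^2\leq(\max_i\lambda_i^2)|\nu_2|^2$. Since
$\|\nu\|^2=|\nu_2|^2-|\nu_1|^2$, we get
\begin{equation}\label{normal}
|\nu_1|\leq|\nu_2|,\qquad \|\nu\|^2\leq|\nu_2|^2\leq(1+E)\|\nu\|^2 .
\end{equation}

Let $\Hess f$ be the Hessian of $f$ with respect to $g_1$ and $g_2$, and
$\nabla^1$ the connection of $g_1$. We have
$\bar\nabla_X(d\Gamma_f(Y))=d\Gamma_f(\nabla^1_XY)+(0,\Hess f(X,Y))$. Also,
$-|w|^2=|(0,w)^\top|^2-\|(0,w)^\perp\|^2$ for $w\in T_{f(p)}\Sigma_2$. Hence, in
the parametrization $\Gamma_f$,
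\begin{equation}\label{hess}
B=(0,\Hess f)^\perp,\qquad |w|\leq\|(0,w)^\perp\|.
\end{equation}
In particular $B=0$ if and only if $f$ is totally geodesic.

\section{Maximal graphs in flat space}

In this section $\oM=\R^m\times\R^n$ is flat and $h:\R^m\to\R^n$ is a smooth
map such that, for some $\delta>0$,
\begin{equation}\label{entire}
|Dh(X)|^2\leq(1-\delta)|X|^2,\qquad \sup|D^2h|<\infty,\qquad
\Gamma_h\mbox{ has }H=0.
\end{equation}
The induced metric on $\R^m$ satisfies $\delta|X|^2\leq g(X,X)\leq|X|^2$, and we
denote its volume element by $d\mu$. We have $\Delta\Gamma_h=H=0$, and
$\Ricci\geq0$ by \eqref{gauss}.

\begin{lemma}\label{mean}
Let $z$ be a smooth function on $\R^m$, with $z$ and $Dz$ bounded, such that
$\Delta z\leq0$ and $\inf z=0$. Then the Euclidean mean of $z$ over
$\{|x|<R\}$ tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Fix $x_0$, and put $P=\Gamma_h-\Gamma_h(x_0)$ and $\sigma=\bar g(P,P)$. Then
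\[
\delta|x-x_0|^2\leq\sigma\leq|x-x_0|^2,\qquad \Delta\sigma=2m,\qquad
|\nabla\sigma|^2=4|P^\top|^2\geq4\sigma .
\]
For $s>0$ the function $\Phi=(4\pi s)^{-m/2}e^{-\sigma/4s}$ thus satisfies
\[
\partial_s\Phi-\Delta\Phi=\frac{4\sigma-|\nabla\sigma|^2}{16s^2}\,\Phi\leq0 .
\]
Its Gaussian decay allows us to integrate by parts:
\[
\frac d{ds}\int z\,\Phi\,d\mu\leq\int z\,\Delta\Phi\,d\mu
=\int\Phi\,\Delta z\,d\mu\leq0 .
\]
As $s\to0$, $\int z\,\Phi\,d\mu\to z(x_0)$, because
$\sigma(x_0+y)=g_{x_0}(y,y)+o(|y|^2)$. So $\int z\,\Phi\,d\mu\leq z(x_0)$ for
all $s$. Take $s=R^2$ with $R>|x_0|$. On $\{|x|<R\}$ we have $\sigma\leq4s$,
and hence
\[
R^{-m}\int_{|x|<R}z\,dx\leq C(m,\delta)\,z(x_0).
\]
Since $z(x_0)$ can be chosen arbitrarily small, the lemma follows.
\end{proof}

\begin{proposition}\label{flat}
A map $h$ satisfying \eqref{entire} is affine.
\end{proposition}

\begin{proof}
For a linear function $\ell$ on $\R^{m+n}$ put
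$Q_x(\ell)=|\nabla(\ell\circ\Gamma_h)|^2(x)$. Each $Q_x$ is a nonnegative
quadratic form of rank $m$ on $(\R^{m+n})^*$. Since $\ell\circ\Gamma_h$ is
harmonic and $\Ricci\geq0$, Bochner's formula shows that $x\mapsto Q_x(\ell)$ is
subharmonic. This function and its derivative are bounded by \eqref{entire}.

Let $Q(\ell)=\sup_xQ_x(\ell)$. By Lemma \ref{mean}, applied to
$z=Q(\ell)-Q_x(\ell)$, the means of $Q_x$ over $\{|x|<R\}$ converge to $Q$.
Hence $Q$ is itself a quadratic form. The forms $Q-Q_x$ are nonnegative, and
the means of their traces in a fixed basis tend to $0$. So $Q_{x_k}\to Q$ for
some sequence $x_k$, and $Q$ has rank at most $m$. Thus $Q(\ell)=0$ for $n$
independent linear functions $\ell$. These are constant on the graph, which is
therefore an affine $m$-plane.
\end{proof}

\section{Evolution equations}

From now on the hypotheses of Theorem \ref{main} are in force. Let $r(p)\geq0$
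be the least eigenvalue of $\Ricci_1$ at $p$, and let $K=\max|K_1|$. Let
$F=(u,v)$ be a solution of \eqref{mcf} consisting of spacelike graphs. We write
$r$ also for $r\circ u$. From $\bar\nabla_t\partial_iF=\bar\nabla_iH$ and
$\bar g(\bar\nabla_XH,Y)=-A(X,Y)$ we obtain
\begin{equation}\label{metric}
\partial_tg=-2A,\qquad \partial_t\,d\mu=\|H\|^2d\mu .
\end{equation}

\begin{proposition}\label{energy}
$\frac12\heat E\leq-\|B\|^2-rE$.
\end{proposition}

\begin{proof}
Since $\bar\nabla$ is the product connection, the Hessian $\nabla dv$ of
$v:(M,g)\to\Sigma_2$ is the second component of $\nabla dF=B$. Hence
$|\nabla dv|^2\geq\|B\|^2$ by \eqref{normal}, and the tension field
$\tau=\tr_g\nabla dv$ equals $H_2=\partial_tv$.

At a given point choose the $e_i$ to be eigenvectors of $v^*g_2$, with
eigenvalues $s_i$, and put $L_{ij}=\kappa_2(dv(e_i),dv(e_j))$. The Bochner
formula \cite{es}, valid for any smooth map, and \eqref{metric} give
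respectively
\begin{align*}
\tfrac12\Delta E&=\langle\nabla\tau,dv\rangle+\sum_is_i\Ricci(e_i,e_i)
+|\nabla dv|^2-\sum_{ij}L_{ij},\\
\tfrac12\partial_tE&=\langle\nabla\partial_tv,dv\rangle+\sum_is_iA(e_i,e_i).
\end{align*}
We subtract and use \eqref{gauss}:
\begin{equation}\label{bochner}
\tfrac12\heat E\leq-\|B\|^2-\sum_{ij}\big(s_i\,\bar\kappa(e_i,e_j)-L_{ij}\big).
\end{equation}
As $u^*g_1=g+v^*g_2$, the vectors $a_i=du(e_i)/\sqrt{1+s_i}$ are
$g_1$-orthonormal. With $K_{ij}=\kappa_1(a_i,a_j)$ we have
\[
\bar\kappa(e_i,e_j)=(1+s_i)(1+s_j)K_{ij}-L_{ij},\qquad L_{ij}\leq s_is_jK_{ij}.
\]
Indeed, both sides of the inequality vanish if $i=j$ or $s_is_j=0$, and
otherwise it is the hypothesis $K_2\leq K_1$. The sum in \eqref{bochner} is
therefore
\[
\sum_{ij}(1+s_i)\big(s_iK_{ij}+s_is_jK_{ij}-L_{ij}\big)
\geq\sum_i(1+s_i)s_i\,\Ricci_1(a_i,a_i)\geq rE.\qedhere
\]
\end{proof}

\begin{proposition}\label{speed}
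$\frac12\heat\|H\|^2\leq K(1+E)(m+2E)\|H\|^2$.
\end{proposition}

\begin{proof}
Differentiate $H=g^{ij}(\bar\nabla_i\partial_jF-\Gamma_{ij}^k\partial_kF)$ in
$t$, where $\Gamma_{ij}^k$ are the Christoffel symbols of $g$. By \eqref{metric}
and $\bar\nabla_t\bar\nabla_i\partial_jF=\bar\nabla_i\bar\nabla_jH
+\bar R(H,\partial_iF)\partial_jF$,
\[
\bar\nabla_tH=2\sum_{ij}A(e_i,e_j)B(e_i,e_j)+\tr_g\bar\nabla^2H
+\sum_i\bar R(H,e_i)e_i+\mbox{a tangent vector}.
\]
Pairing with $H$, and recalling that $\|H\|^2=-\bar g(H,H)$, we find
\[
\tfrac12\heat\|H\|^2=-2|A|^2+\sum_i\bar g(\bar\nabla_{e_i}H,\bar\nabla_{e_i}H)
-\sum_i\bar\kappa(H,e_i).
\]
In the first sum the tangential parts contribute $|A|^2$, and the contribution
of the normal parts is nonpositive. Since $K_2\leq K$ and $-K_1\leq K$, the
right side is at most
\[
\sum_i\big(\kappa_2(H_2,dv(e_i))-\kappa_1(H_1,du(e_i))\big)
\leq K|H_2|^2E+K|H_1|^2(m+E).
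\]
Now apply \eqref{normal} to $\nu=H$.
\end{proof}

\section{Short-time existence and the main estimate}

Consider the system
\begin{equation}\label{graph}
\partial_tf=\tr_g\Hess f,\qquad g=g_1-f^*g_2,\qquad f(\cdot,0)=f_0 .
\end{equation}
It is quasilinear, and at a map with spacelike graph its principal symbol is a
positive multiple of the identity. On a closed manifold such a system has a
unique smooth solution for a short time (see for example
\cite[Chapter 3]{b}). Let $[0,T)$ be the maximal interval on which the solution
exists and has spacelike graph.

By \eqref{hess}, the system \eqref{graph} is equivalent to
$(\partial_t\Gamma_f)^\perp=H$, that is, to
$\partial_t\Gamma_f=H+d\Gamma_f(Z_t)$ for a vector field $Z_t$ on $\Sigma_1$. Let
$u_t$ be the diffeomorphisms given by $\partial_tu=-Z_t\circ u$ and
$u_0=\mathrm{id}$. They exist on $[0,T)$ because $\Sigma_1$ is closed, and
$F_t=\Gamma_{f_t}\circ u_t$ solves \eqref{mcf}. Conversely, a solution of
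\eqref{mcf} which is a spacelike graph at one time is so at nearby times, and
there it arises from \eqref{graph} in this way. So $F$ is the unique solution of
\eqref{mcf} on $[0,T)$.

Put $E_0=\max E(\cdot,0)$, $\delta=1/(1+E_0)$ and $r_0=\min r\geq0$.

\begin{proposition}\label{estimate}
There is a constant $C$ such that on $\Sigma_1\times[0,T)$
\[
E\leq E_0,\qquad f^*g_2\leq(1-\delta)g_1,\qquad
|\partial_tf|+|df|\leq Ce^{-r_0t}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{energy} and the maximum principle give the first inequality,
and \eqref{slope} gives the second. Set
\[
C_0=K(1+E_0)(m+2E_0),\qquad \Lambda=1+m(C_0+r_0),\qquad W=\|H\|^2+\Lambda E .
\]
By Propositions \ref{energy} and \ref{speed} and $\|B\|^2\geq\|H\|^2/m$,
\[
\tfrac12\heat W\leq(C_0-\Lambda/m)\|H\|^2-r_0\Lambda E\leq-r_0W .
\]
Hence $W\leq e^{-2r_0t}\max W(\cdot,0)$. At corresponding points we have
$|df|^2\leq E$ by \eqref{slope} and $|\partial_tf|\leq\|H\|$ by \eqref{hess},
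which gives the third inequality.
\end{proof}

\section{Long-time existence and convergence}

We use the interior Schauder estimate in the following form
\cite[Chapter 8]{k}. Let $w$ be a smooth scalar solution of
$\partial_tw=a^{ij}\partial_{ij}w+b$ on a cylinder
$\{|x-x_0|<R\}\times(t_0-R^2,t_0]$, with $(a^{ij})$ uniformly positive
definite. Let $l\geq0$ be an integer, and suppose $a^{ij}$ and $b$ are bounded
in the parabolic H\"older space $C^{l,1/2}$. Then, on a smaller cylinder with
the same $(x_0,t_0)$, the $C^{l+2,1/2}$ norm of $w$ is bounded in terms of these
data and $\sup|w|$.

\begin{proposition}\label{regular}
If $f(\Sigma_1\times[0,T))$ lies in a compact subset of $\Sigma_2$, then each
derivative of $f$ is bounded on $\Sigma_1\times[0,T)$.
\end{proposition}

\begin{proof}
By Proposition \ref{estimate}, $f$ is uniformly Lipschitz in space and time.
We may therefore work on cylinders of a fixed size, in finitely many charts of
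$\Sigma_1$ and $\Sigma_2$. There \eqref{graph} reads
\begin{equation}\label{local}
\partial_tf^\alpha=g^{ij}(x,f,Df)\,\partial_{ij}f^\alpha+b^\alpha(x,f,Df),
\end{equation}
and $(x,f,Df)$ stays in a compact set on which the coefficients are smooth and
$(g^{ij})$ is positive definite.

\smallskip\noindent
{\em Step 1: a bound on $D^2f$ gives interior bounds on all derivatives.}
Comparing $Df$ with difference quotients of step $\varepsilon$, we get
\[
|Df(x,t)-Df(x,t')|\leq C\big(\varepsilon+|t-t'|/\varepsilon\big).
\]
The choice $\varepsilon=|t-t'|^{1/2}$ shows that $Df$ is Lipschitz for the
parabolic distance. So each $f^\alpha$ solves a scalar linear equation with
coefficients bounded in $C^{0,1/2}$. If the coefficients are bounded in
$C^{l,1/2}$, then on a smaller cylinder $f$ is bounded in $C^{l+2,1/2}$, and so
the coefficients are bounded there in $C^{l+1,1/2}$. The claim follows by
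induction.

\smallskip\noindent
{\em Step 2: $\Hess f$ is bounded.}
Otherwise there are points $(p_k,t_k)$ with $t_k\to T$ and
\[
N_k=|\Hess f|(p_k,t_k)=\max_{\Sigma_1\times[0,t_k]}|\Hess f|\to\infty .
\]
We may assume that $p_k\to p$ and $q_k=f(p_k,t_k)\to q$. In normal coordinates
about $p$ and $q$ set
\[
h_k(x,t)=N_k\big(f(p_k+x/N_k,\;t_k+t/N_k^2)-q_k\big).
\]
On any compact subset of $\R^m\times(-\infty,0]$ these maps are defined for
large $k$, and
\[
|Dh_k|\leq C,\qquad |\partial_th_k|\leq C/N_k,\qquad |D^2h_k|\leq1+o(1).
\]
Moreover $h_k(0,0)=0$ and $|D^2h_k|(0,0)\to1$. The map $h_k$ solves
\eqref{local} with coefficients $g^{ij}$ and $b^\alpha/N_k$, evaluated at
$(p_k+x/N_k,\,q_k+h_k/N_k,\,Dh_k)$. So Step 1 applies uniformly in $k$, and a
subsequence converges smoothly on compact subsets of $\R^m\times(-\infty,0]$.

The limit $h$ is independent of $t$, since $\partial_th_k\to0$. It satisfies
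$|Dh(X)|^2\leq(1-\delta)|X|^2$ and $|D^2h|\leq|D^2h|(0)=1$. It also solves
$g^{ij}\partial_{ij}h=0$, where
$g_{ij}=\delta_{ij}-\partial_ih\cdot\partial_jh$. By \eqref{hess} its graph in
flat space has $H=0$. Proposition \ref{flat} shows that $h$ is affine, which
contradicts $|D^2h|(0)=1$.

\smallskip
As $f$ is smooth up to $t=0$, the two steps prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose $T<\infty$. Since $|\partial_tf|\leq C$ and $\Sigma_2$ is complete, $f$
takes its values in a compact set. By Proposition \ref{regular}, $f_t$
converges smoothly as $t\to T$, and the limit satisfies
$f_T^*g_2\leq(1-\delta)g_1$. Solving \eqref{graph} from $f_T$ extends the
solution beyond $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{energy}, \eqref{metric} and $E\leq E_0$,
\[
\frac d{dt}\int_M(E_0-E)\,d\mu\geq2\int_M\big(\|B\|^2+rE\big)\,d\mu .
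\]
The integral on the left lies between $0$ and
$E_0\operatorname{Vol}(\Sigma_1,g_1)$. So the integral on the right, which
depends only on the map $f_t$, tends to $0$ along some sequence $t_k\to\infty$.
By Proposition \ref{regular} and the Arzel\`a--Ascoli theorem we may assume that
$f_{t_k}\to f_\infty$ smoothly. Then $f_\infty^*g_2\leq(1-\delta)g_1$, and the
graph of $f_\infty$ has $B=0$ and $rE=0$. Thus $f_\infty$ is totally geodesic,
and $|df_\infty|$ is constant. If $r(p)>0$ for some $p$, then $df_\infty$
vanishes at $p$, and hence everywhere.
\end{proof}

\noindent{\em Remark.}
An argument of Hartman \cite{ha} shows that in (2) the whole flow converges.
If $r_0>0$ this is part (3). Otherwise some sectional curvature of $\Sigma_1$
is nonpositive, so $K_2\leq0$. The squared distance $d_2^2$ is then smooth and
convex near the diagonal of $\Sigma_2\times\Sigma_2$. Since $\Hess f_\infty=0$,
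the pair $\Psi=(f_t,f_\infty)$ solves $\partial_t\Psi=\tr_g\Hess\Psi$, with
$g=g_1-f_t^*g_2$. So $\psi=d_2^2\circ\Psi$ satisfies
$\partial_t\psi\leq\tr_g\Hess\psi$ while it is small. Hence $\max\psi$ is
nonincreasing from some $t_k$ on, and it tends to $0$. The convergence is smooth
by Proposition \ref{regular}.

\section{The case of positive Ricci curvature}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Now $r_0>0$, and Proposition \ref{estimate} gives
\[
d_2(f_t(p),f_{t'}(p))\leq Cr_0^{-1}e^{-r_0t}\qquad\mbox{for }t'\geq t .
\]
Since $\Sigma_2$ is complete, $f$ takes its values in a compact set and $f_t$
converges uniformly. By Proposition \ref{regular} it converges smoothly. The
limit is constant because $|df_t|\leq Ce^{-r_0t}$.
\end{proof}

In this case the parametrizations $F_t$ converge too. The field $Z_t$ of
section 5 is given by $g(Z_t,X)=-g_2(\partial_tf,df(X))$, so it decays
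exponentially and all its derivatives are bounded. By interpolation each of its
$C^k$ norms decays exponentially, and $u_t$ converges smoothly to a
diffeomorphism.

\begin{proof}[Proof of Corollary \ref{homotopy}]
The metric $g_2/\rho$ has sectional curvatures $\rho K_2\leq K_1$, and
$\Gamma_f$ is spacelike for $g_1-g_2/\rho$. The maps $f_t$,
$0\leq t\leq\infty$, given by Theorem \ref{main}(3) form the required homotopy.
\end{proof}

\end{document}
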